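# Space-time convexity for the heat equation in a convex ring: admissible initial data, strong convexity and curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit necessary and sufficient condition on the initial datum for the solution of the heat equation in a convex ring to be space-time quasiconcave. We prove that every nonstationary space-time quasiconcave solution has strongly convex space-time level sets at all positive times. Neither result needs boundary regularity. For zero initial data we prove strong convexity in the variables $(x,\sqrt t)$, and explicit curvature bounds when the inner body is smooth and strongly convex.

## 1. Introduction

Let $n\ge2$. Let $\Omega_0,\Omega_1\subset\mathbb R^n$ be bounded open convex sets with $0\in\Omega_1$ and $\overline\Omega_1\subset\Omega_0$. Put $\Omega=\Omega_0\setminus\overline\Omega_1$ and $d=\operatorname{diam}\Omega_0$. A *solution* is a function $u\in C(\overline\Omega_0\times(0,\infty))$ with $0\le u\le1$ and
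$$u_t=\Delta u\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ on }\partial\Omega_0,\qquad u=1\ \text{ on }\overline\Omega_1 .$$
It is *space-time quasiconcave* if its superlevel sets are convex in $\mathbb R^{n+1}$. *Borell's solution* is the solution with initial value $0$ in $\Omega$. A hypersurface is *strongly convex* if its second fundamental form is positive definite at every point.

### Previous results

* Borell [B1] proved that his solution is space-time quasiconcave. Ishige and Salani [IS2] proved that it is quasiconcave in $(x,\sqrt t)$, a notion introduced in [B2]. Another proof is in [CW2, Theorem 4.1].
* Chau and Weinkove [CW2] proved that in smooth rings the level sets of Borell's solution are strongly convex in $(x,t)$.
* Chen, Ma and Salani [CMS] treated general initial data in $C^{2,\alpha}$ rings, *assuming* that $u$ is space-time quasiconcave and $u_t>0$. They proved that the spatial level sets are strongly convex, and that the space-time level sets are strongly convex after some finite time $T_0$. They left open whether $T_0=0$.
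* Quasiconcavity of the initial datum need not be preserved [IS1], even if the datum is smooth and subharmonic [CW1]. The introductions of [CMS] and [CW1] pose the problem of finding conditions on the datum that guarantee space-time quasiconcavity. Necessary conditions are listed in [CMS].

### New results

We use a family of time variables that includes $t$ and $\sqrt t$. For $\kappa\in\mathbb R$ put
$$\theta(t)=\frac{\sqrt{1+2\kappa t}-1}{\kappa}\quad(\theta(t)=t\text{ if }\kappa=0),\qquad k(t)=\frac{\kappa}{1+2\kappa t}.$$
For $\kappa=\infty$ put $\theta=\sqrt t$ and $k=1/(2t)$. Let $T_\kappa=\infty$ if $\kappa\ge0$, and $T_\kappa=1/(2|\kappa|)$ if $\kappa<0$. On $(0,T_\kappa)$ we have $\theta''=-k\theta'$ and $k'=-2k^2$.

We call $u$ *$\kappa$-quasiconcave on $(0,T)$* if it is a quasiconcave function of $(x,\theta(t))$ for $x\in\Omega_0$, $0<t<T$. The case $\kappa=0$ is space-time quasiconcavity. If $\kappa\geq0$ and $T=\infty$, this property forces $u_t\ge0$: each superlevel set is convex, relatively closed, and contains the vertical ray over $0$.

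**Theorem 1 (initial data).** *Let $u_0\in C(\overline\Omega_0)$ satisfy $0\le u_0\le1$, $u_0=0$ on $\partial\Omega_0$ and $u_0=1$ on $\overline\Omega_1$. Assume that $u_0$ is $C^4$ in $\Omega^+=\{x\in\Omega:u_0(x)>0\}$, and put $v=\Delta u_0$ there. Let $\kappa\in\mathbb R$. The solution with initial value $u_0$ is nondecreasing in $t$ and $\kappa$-quasiconcave on $(0,T_\kappa)$ if and only if the following hold.*

*(a) $u_0$ is quasiconcave, and $v\ge0$ in $\Omega^+$.*

*(b) At every point of $\Omega^+$,*
$$\nabla^2u_0(\xi,\xi)+2\nabla v\cdot\xi+\Delta v+\kappa v\le0\qquad\text{whenever }\ \nabla u_0\cdot\xi+v=0 .$$

*(c) For every $z\in\Omega_0$ and $\varepsilon>0$ there is $c\in(0,1]$ such that $\nabla u_0(x)\cdot(z-x)+\varepsilon v(x)\ge0$ whenever $0<u_0(x)<c$.*

If $u_0>0$ in $\Omega$, then (c) follows from (a) with $c=u_0(z)$. So for positive data, **$u$ is space-time quasiconcave if and only if (a) and (b) hold with $\kappa=0$**. Where the level surfaces of $u_0$ are strongly convex, maximizing over $\xi$ turns (b) into the fourth-order necessary condition of [CMS]. The new part is sufficiency. No compatibility condition on $\Delta u_0$ at $\partial\Omega$ is required.

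**Theorem 2 (strong convexity).** *Let $\kappa\in\mathbb R\cup\{\infty\}$ and $T\le T_\kappa$. Let $u$ be a nonstationary solution with $u_t\ge0$ that is $\kappa$-quasiconcave on $(0,T)$. Then its level sets in $\Omega\times(0,T)$ are strongly convex in the variables $(x,\theta(t))$. In particular:*

*(i) $T_0=0$ in the theorem of [CMS], for every convex ring and every initial datum;*

*(ii) in every convex ring, the level sets of Borell's solution are strongly convex in $(x,\sqrt t)$.*

Statement (ii) implies the main theorem of [CW2], by (2.1) below. For $\kappa<0$, Theorems 1 and 2 give the explicit lower bound $1/(2|\kappa|)$ for the time during which the spatial level sets remain strongly convex.

Write $\nabla$ for the spatial gradient and $D=(\nabla,\partial_t)$. A vector $X=(\xi,\sigma)\in\mathbb R^n\times\mathbb R$ is *tangent* for a function $w$ at a point if $Dw\cdot X=0$ there.

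**Theorem 3 (curvature bounds).** *Let $\partial\Omega$ be smooth, and let the principal curvatures of $\partial\Omega_1$ be at least $1/R$. Let $u$ be Borell's solution. At every point of $\Omega\times(0,\infty)$, every tangent vector $X=(\xi,\sigma)$ satisfies*
$$D^2u(X,X)\le-\frac{u^2}{d\,\max(6d,R)}\,|\xi|^2. \tag{1.1}$$
*If $n\ge3$, it also satisfies*
$$D^2u(X,X)+\frac{u_t}{2t}\,\sigma^2\le-\frac{n-2}{R^2}\,u^{n/(n-2)}\,|\xi|^2. \tag{1.2}$$
*The coefficient in (1.2) is optimal at every level of $u$.*

For harmonic functions, curvature estimates of this kind go back to [CMY].

The proofs rest on one identity, (3.2). It comes from extending a tangent vector to an infinitesimal symmetry of the heat equation. This is an infinitesimal form of the matching of two points by a similarity, due to Rosay and Rudin [RR] and adapted to the heat equation in [CW2]. The use of leading Taylor polynomials in Section 5 follows an idea of Gabriel [G] and Lewis [L]. We do not use the constant rank theorem of [CMS].

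## 2. Preliminaries

Put $\Box=\Delta-\partial_t$, and call $w$ *caloric* if $\Box w=0$. We use three standard facts.

1. The domain $\Omega$ is connected and Lipschitz, so the Dirichlet heat semigroup maps $L^2(\Omega)$ into $C_0(\Omega)$. Hence for every solution, $u_t$ is continuous on $\overline\Omega\times(0,\infty)$ and vanishes on $\partial\Omega$. If $u_t\ge0$, the strong maximum principle and uniqueness show that either $u_t>0$ in $\Omega\times(0,\infty)$ or $u$ is stationary.
2. In Theorem 1, $u\in C^2(\Omega^+\times[0,\infty))$, with $u_t=v$ and $u_{tt}=\Delta v$ at $t=0$. To see this, subtract the whole-space heat flow of a cutoff of $u_0$, and extend the difference locally by zero to $t<0$.
3. Caloric functions are real analytic in $x$.

For $X=(\xi,\sigma)$ and $X'=(\xi',\sigma')$ define
$$Q_w(X,X')=D^2w(X,X')+k(t)\,w_t\,\sigma\sigma',\qquad Q_w(X)=Q_w(X,X). \tag{2.1}$$
We write $Q^\kappa_w$ when $\kappa$ needs to be specified. Since $\theta''=-k\theta'$, the number $Q_w(X)$ is the Hessian of $w$ in the variables $(x,\theta)$, evaluated on $(\xi,\theta'\sigma)$. So $\kappa$-quasiconcavity implies $Q_w\le0$ on tangent vectors. Strong convexity of a regular level set means $Q_w<0$ on nonzero tangent vectors.

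**Lemma 2.1.** *Let $g\in C(\overline\Omega_0)$ be quasiconcave, with $0\le g\le1$, $g=0$ on $\partial\Omega_0$ and $g=1$ on $\overline\Omega_1$. Suppose that $g$ is subharmonic in $\Omega$ and $C^1$ in $\Omega\cap\{g>0\}$. Then on this last set $g<1$, $|\nabla g|\ge g/d$ and $x\cdot\nabla g<0$.*

*Proof.* The strong maximum principle gives $g<1$ in $\Omega$. Let $x_0\in\Omega$ and $c=g(x_0)>0$. The open convex set $\{g>c\}$ lies in a half-space $\{(x-x_0)\cdot e<0\}$ with $|e|=1$. On $\Omega_0\cap\{(x-x_0)\cdot e>0\}\subset\Omega$, the maximum principle gives
$$g\le c\,\big(1-(x-x_0)\cdot e/d\big).$$
Hence $|\nabla g(x_0)|\ge c/d$. By quasiconcavity, $\nabla g(x_0)\cdot(z-x_0)\ge0$ for all $z$ near $0$. The inequality is therefore strict at $z=0$. ∎

**Lemma 2.2.** *Let $u$ be a solution with $u_t>0$ and $Q_u\le0$ on tangent vectors in $\Omega\times(0,T)$. Then $u$ is $\kappa$-quasiconcave on $(0,T)$.*

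*Proof.* Let $0<c<1$. Each compact set $\{u(\cdot,t)\ge c\}$ is connected. Otherwise $u(\cdot,t)$ would have a local maximum in $\Omega$, although $\Delta u>0$. All these sets contain $0$. So the part of $\{u\ge c\}$ over a compact subinterval of $(0,T)$ is compact and connected.

In the variables $(x,\theta)$, the set $\{u\ge c\}$ is the epigraph of a function with nonnegative Hessian near each point where $u=c$. The part in question is thus locally convex. A closed, connected, locally convex subset of Euclidean space is convex, by the Tietze–Nakajima theorem [V]. ∎

## 3. An identity and a maximum principle

Let $w$ be caloric near $P_0=(x_0,t_0)$, with $\nabla w(P_0)\ne0$. Let $X_0=(\xi,\sigma)$ be tangent at $P_0$, and put $\nu=\nabla w/|\nabla w|$ at $P_0$. Treating $X_0$ as a constant vector, write
$$\nabla(X_0\cdot Dw)=-|\nabla w|\,(a\nu+\omega e)\quad\text{at }P_0,$$
where $a,\omega\in\mathbb R$ and $e\perp\nu$ is a unit vector. Define
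$$Ay=\omega\big((e\cdot y)\nu-(\nu\cdot y)e\big),\qquad B=aI+A .$$
Then $A$ is skew, $A^2=-\omega^2(\nu\otimes\nu+e\otimes e)$ and $B^T\nu=a\nu+\omega e$. Also $\operatorname{tr}B^TB=na^2+2\omega^2$, and $B$ has operator norm $(a^2+\omega^2)^{1/2}$.

With $y=x-x_0$ and $s=t-t_0$, set
$$S=\sigma+2as,\qquad Z=(\xi+By,\ S),\qquad f=Z\cdot Dw .$$

**Lemma 3.1.** *We have*
$$\Box f=0,\qquad f(P_0)=0,\qquad\nabla f(P_0)=0, \tag{3.1}$$
$$\Box\,[Q_w(Z)]=2(a-kS)^2w_t+2\omega^2(w_{\nu\nu}+w_{ee}). \tag{3.2}$$

*Proof.* For any vector field $W=(\zeta+Cy,\ \alpha+\gamma s)$ with constant $\zeta,C,\alpha,\gamma$,
$$\Box(W\cdot Dw)=2\operatorname{tr}(C\nabla^2w)-\gamma w_t .$$
For $W=Z$ the right side vanishes. So $f$ is caloric, and for the same reason so is $Z\cdot Df$. At $P_0$ we have $f=0$ and $\nabla f=\nabla(X_0\cdot Dw)+B^T\nabla w=0$.

Next, $D^2w(Z,Z)=Z\cdot Df-W\cdot Dw$, where $W=(B\xi+B^2y,\ 2a\sigma+4a^2s)$. Therefore
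$$\Box[D^2w(Z,Z)]=4a^2w_t-2\operatorname{tr}(B^2\nabla^2w)=2a^2w_t+2\omega^2(w_{\nu\nu}+w_{ee}).$$
Finally, $k'=-2k^2$ gives $\Box(kS^2w_t)=(2k^2S^2-4akS)w_t$. Adding the last two formulas gives (3.2). ∎

**Lemma 3.2.** *Let $m$ be a smooth function. Suppose that $Q_w(X')\le m|\xi'|^2$ for all tangent vectors $X'=(\xi',\sigma')$ at all points near $P_0$ with $t\le t_0$. Suppose that equality holds for $X_0$ at $P_0$, and that $|\xi|=1$. Then at $P_0$*
$$2\big((a-k\sigma)^2+\omega^2\big)w_t-2nm\,(a^2+\omega^2)\le\Box m+4\,\xi\cdot B\nabla m, \tag{3.3}$$
$$B\nabla w=a\nabla w+m\,\xi^\top, \tag{3.4}$$
*where $\xi^\top$ is the projection of $\xi$ onto $\nu^\perp$.*

*Proof.* Let $\mathcal R(X')=Q_w(X')-m|\xi'|^2$ and $N=(\nu,0)/w_\nu$. The field $Z-fN$ is tangent at every point. So $\mathcal R(Z-fN)\le0$ for $t\le t_0$, with equality at $P_0$. Hence $\Box[\mathcal R(Z-fN)]\le0$ at $P_0$.

Now $\mathcal R(Z-fN)=\mathcal R(Z)+f\varphi$ with $\varphi$ smooth, and $\Box(f\varphi)(P_0)=0$ by (3.1). Thus at $P_0$
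$$\Box[Q_w(Z)]\le\Box\big(m|\xi+By|^2\big)=\Box m+4\,\xi\cdot B\nabla m+2m(na^2+2\omega^2).$$
Spatial vectors orthogonal to $\nu$ and $e$ are tangent, so $w_{\nu\nu}+w_{ee}\ge w_t-(n-2)m$. With (3.2), this gives (3.3).

The form $\mathcal R$ is semidefinite on the tangent space at $P_0$, and $\mathcal R(X_0)=0$. So $\mathcal R(X_0,(\zeta,0))=0$ for all $\zeta\perp\nu$. This says $-\omega|\nabla w|e=m\xi^\top$, which is (3.4). ∎

The next proposition allows a small failure of convexity. Its constants involve only first derivatives of $w$. This is what lets us approximate rough boundaries and incompatible data.

**Proposition 3.3.** *Let $\kappa\in\mathbb R$ and $T<T_\kappa$. Let $\mathcal D$ be a bounded, relatively open subset of $\mathbb R^n\times(0,T]$. Let $w\in C^2(\overline{\mathcal D})\cap C^\infty(\mathcal D)$ be caloric, with $w_t\ge b>0$ and $|\nabla w|\le M$. Put*
$$\Gamma=1+4n(M/b)^2\max_{[0,T]}k^2,$$
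*and let $0<\delta\le be^{-\Gamma T}/(2n)$. If the inequality*
$$Q_w(X)<\delta e^{\Gamma t}|\xi|^2\qquad\text{for all tangent }X\ne0$$
*holds on $\overline{\mathcal D}\setminus\mathcal D$, then it holds on $\overline{\mathcal D}$.*

*Proof.* Put $m=\delta e^{\Gamma t}$, so that $2nm\le b$. Tangent vectors with $|\xi|=1$ satisfy $|\sigma|\le M/b$, so they form a compact set. If the assertion fails, equality holds at some point $P_0\in\mathcal D$ with least time coordinate.

If $\nabla w(P_0)=0$, every spatial vector is tangent there. Then $w_t=\Delta w\le nm<b$, which is false. So Lemma 3.2 applies and gives
$$2b(a-k\sigma)^2-2nma^2\le-\Gamma m .$$
Since $a^2\le2(a-k\sigma)^2+2k^2\sigma^2$, the left side is at least $-4nmk^2\sigma^2>-\Gamma m$. This is a contradiction. ∎

## 4. Proof of Theorem 1

### 4.1. Necessity

Quasiconcavity extends to $t=0$ by continuity, and $v=u_t(\cdot,0)\ge0$. This gives (a).

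Under (a), $u_0$ is nonnegative and is subharmonic where it is positive. So it is subharmonic in $\Omega$, and Lemma 2.1 gives $\nabla u_0\ne0$ in $\Omega^+$. Tangent vectors at $t=0$ are therefore limits of tangent vectors at positive times, and $Q_u\le0$ on them. Taking $\sigma=1$ gives (b).

For (c), choose $t$ with $0<\theta(t)\le\varepsilon$, and put $c=u(z,t)>0$. Suppose $0<u_0(x)<c$. In the variables $(x,\theta)$ we have $u\ge u_0(x)$ on the segment from $(x,0)$ to $(z,\theta(t))$. Differentiating at $(x,0)$ and using $\theta'(0)=1$ gives
$$\nabla u_0(x)\cdot(z-x)+\theta(t)v(x)\ge0,$$
which implies (c).

### 4.2. Sufficiency: reduction to $v>0$

Assume (a)–(c). Since $u_0$ is subharmonic, comparison gives $u\ge u_0$, and then $u_t\ge0$.

Take $\xi=-v\nabla u_0/|\nabla u_0|^2$ in (b). The result has the form $\Delta v+\mathbf p\cdot\nabla v+qv\le0$, with $\mathbf p$ and $q$ continuous in $\Omega^+$. The set $\Omega^+$ is a convex ring, so it is connected. By the strong maximum principle, either $v\equiv0$ or $v>0$ in $\Omega^+$.

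Suppose $v\equiv0$. Then (c) says that each $z\in\Omega_0$ lies in all supporting half-spaces of $\{u_0\ge c'\}$, for some $c'>0$. So $u_0>0$ in $\Omega$, $u_0$ is harmonic, and $u=u_0$. The theorem follows from (a).

From now on $v>0$ in $\Omega^+$, and hence $u_t>0$. Fix $T<T_\kappa$ and put $V=v/|\nabla u_0|$. By (a) for $\sigma=0$ and (b) for $\sigma\ne0$,
$$Q_u\le0\ \text{ on tangent vectors at points of }\Omega^+\times\{0\}. \tag{4.1}$$

### 4.3. Approximate solutions in expanding rings

For $0<c<1$, the set $K=\{u_0\ge c\}$ is a convex body whose boundary is a $C^4$ hypersurface in $\Omega^+$. Write $\hat x=x/|x|$. An *admissible expansion* of $K$ is a family of convex bodies $K(t)$, $0\le t\le T$, with $K(0)=K$, such that:

* its radial function $r(\hat x,t)$ is $C^2$, and $r_t>0$;
* the set $\{(x,\theta(t)):x\in K(t),\ 0\le t\le T\}$ is convex;
* at $t=0$, the outward normal velocity of $\partial K(t)$ is strictly less than $V$.

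**Proposition 4.1.** *Let $0<c_0<c_1<1$. Let $r_i$ be the radial functions of admissible expansions of $K_i=\{u_0\ge c_i\}$, $i=0,1$, and assume $r_1<r_0$. Let $\delta>0$.*

*Then there are $C^2$ functions $\tilde r_i$, increasing in $t$, with $|\tilde r_i-r_i|<\delta$ and $\tilde r_i=r_i$ at $t=0$, for which the following holds. On $\mathcal D=\{0<t\le T,\ \tilde r_1<|x|<\tilde r_0\}$ there is a caloric function $w\in C^2(\overline{\mathcal D})$ with*
$$w=u_0\ \text{ at }t=0,\qquad w=c_i\ \text{ on }\{|x|=\tilde r_i\},\qquad Q_w(X)\le\delta|\xi|^2\ \text{ for all tangent }X.$$

*Proof.* We let the boundary follow the level sets of $u$ for a short time, and then slow it down to the given motion.

*Step 1: a defining function.* Let $\Psi_t$ act on each ray from the origin as the affine map that sends $r_i(\hat x,t)$ to $r_i(\hat x,0)$ for $i=0,1$. Put $G(x,t)=u_0(\Psi_t(x))$. For small $\rho>0$, this function is $C^2$ near
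$$\mathcal N=\{0\le t\le T,\ r_1-\rho\le|x|\le r_0+\rho\}.$$
On $\mathcal N$ we have $x\cdot\nabla G<0$ and $G(\cdot,0)=u_0$. Also $G=c_i$ on $\{|x|=r_i\}$. Let $\Sigma$ be the union of these two hypersurfaces. Admissibility gives
$$G_t>0\ \text{ on }\Sigma,\qquad Q_G\le0\ \text{ on tangent vectors along }\Sigma,\qquad G_t<v\ \text{ on }\Sigma\cap\{t=0\}. \tag{4.2}$$
Extend $G|_{\mathcal N}$ to a compactly supported $C^2$ function on $\mathbb R^{n+1}$. Choose smooth functions $G^\eta$ converging to $G$ in $C^2$ as $\eta\to0$.

*Step 2: interpolation.* Choose $\chi\in C_c^\infty(\Omega^+)$, supported in the initial slice of $\mathcal N$, with $\chi=1$ on a neighbourhood $O$ of $\{c_0\le u_0\le c_1\}$. Put $E^\eta=\chi\,(u-G^\eta)$. Then $E^\eta$ converges in $C^2(\mathbb R^n\times[0,T])$ to $\chi\,(u-G)$, which vanishes at $t=0$.

Fix a smooth function $\beta$ with $\beta=1$ on $(-\infty,1]$, $\beta=0$ on $[2,\infty)$, and $\beta'<0$ on $(1,2)$. Put $\beta_\eta(t)=\beta(t/\eta)$ and
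$$F=G^\eta+H,\qquad H(x,t)=\beta_\eta(t)E^\eta(x,t)-\int_0^t\beta_\eta'(\tau)E^\eta(x,\tau)\,d\tau .$$
The function $F$ is $C^2$ for $t\ge0$ and smooth for $t>0$.

Each $H(\cdot,t)$ is an average of the functions $E^\eta(\cdot,\tau)$ with $\tau\le2\eta$. So $F,\nabla F,\nabla^2F$ converge uniformly to $G,\nabla G,\nabla^2G$. Since $H_t=\beta_\eta E^\eta_t$, the derivative $F_t$ is uniformly bounded, and
$$F_t=\beta_\eta u_t+(1-\beta_\eta)G^\eta_t\ \text{ if }x\in O,\qquad F_t=G_t^\eta\ \text{ if }t\ge2\eta. \tag{4.3}$$
Moreover $F=u$ on $O\times[0,\eta]$.

Let $\eta$ be small. In $\mathcal N$, the equations $F=c_i$ define radial graphs $\tilde r_i$. They converge uniformly to $r_i$ and agree with $r_i$ at $t=0$. Let $\mathcal D$ be the region between them. The part of $\overline{\mathcal D}$ with $t\le2\eta$ lies over $O$. By (4.2) and (4.3), $F_t$ has a positive lower bound on the lateral boundary of $\mathcal D$, independent of $\eta$. In particular $\tilde r_i$ increases in $t$.

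Let $w$ be caloric in $\mathcal D$ and equal to $F$ on $\overline{\mathcal D}\setminus\mathcal D$. For $t\le\eta$ this function is $u$. For $t\ge\eta/2$, the difference $w-F$ solves a problem in a smooth domain with zero initial and boundary values. Its right side $-\Box F$ is smooth and vanishes for $t\le\eta$, so all compatibility conditions hold. After straightening the radial graphs, Schauder theory [LSU, Ch. IV, Theorem 5.2] gives a solution that is smooth up to the boundary. Thus $w$ exists and belongs to $C^2(\overline{\mathcal D})$.

*Step 3: first-order bounds independent of $\eta$.* On $\mathcal N$, $|\Box F|$ is uniformly bounded and $|\nabla F|$ is uniformly positive. So there is $\lambda>0$, independent of $\eta$, with $\Box e^{\pm\lambda F}\ge0$. Put
$$\phi_\pm(z)=c_0+(c_1-c_0)\frac{e^{\pm\lambda z}-e^{\pm\lambda c_0}}{e^{\pm\lambda c_1}-e^{\pm\lambda c_0}} .$$
Then $\phi_+(z)\le z\le\phi_-(z)$ on $[c_0,c_1]$, with equality at the endpoints. Also $\Box\phi_+(F)\ge0\ge\Box\phi_-(F)$. By comparison, $\phi_+(F)\le w\le\phi_-(F)$.

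On the lateral boundary we therefore have $Dw=\ell\,DF$, where $C^{-1}\le\ell\le C$ and $C$ is independent of $\eta$. At $t=0$ we have $Dw=(\nabla u_0,v)$. The maximum principle, applied to the first derivatives of $w$, now gives
$$w_t\ge b>0,\qquad|\nabla w|\le M\qquad\text{in }\overline{\mathcal D}, \tag{4.4}$$
with $b$ and $M$ independent of $\eta$.

*Step 4: the lateral boundary is almost convex.* Both $w$ and $F$ are constant on each lateral boundary component. So $Q_w=\ell\,Q_F$ on tangent vectors there. We claim that
$$\limsup_{\eta\to0}Q_F(X_\eta)\le0 \tag{4.5}$$
for any lateral boundary points $P_\eta=(x_\eta,t_\eta)$ and tangent vectors $X_\eta=(\xi_\eta,\sigma_\eta)$ with $|\xi_\eta|=1$.

By (4.4), we may pass to a subsequence with $P_\eta\to P\in\Sigma$ and $X_\eta\to X=(\xi,\sigma)$. If $t_\eta\ge2\eta$ along the subsequence, the first and second derivatives of $F$ at $P_\eta$ converge to those of $G$ at $P$. Then (4.2) gives (4.5).

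Otherwise we may assume $t_\eta/\eta\to z\in[0,2]$, so that $P$ lies in $\{t=0\}$. Put $J=\beta(z)u+(1-\beta(z))G$. By (4.3), $X$ is tangent for $J$ at $P$, and
$$Q_F(X_\eta)=Q_J(X)+o(1)+\eta^{-1}\beta'(t_\eta/\eta)\,(u_t-G^\eta_t)(P_\eta)\,\sigma_\eta^2 .$$
By (4.2), $(u_t-G_t^\eta)(P_\eta)$ has a positive limit. So the last term is nonpositive. There are three cases.

* If $\beta(z)\in\{0,1\}$, then $Q_J(X)\le0$ by (4.1) or (4.2).
* If $\sigma=0$, then $\xi\perp\nabla u_0$ and $Q_J(X)=\nabla^2u_0(\xi,\xi)\le0$.
* If $1<z<2$ and $\sigma\ne0$, the last term tends to $-\infty$.

This proves (4.5).

At $t=0$ we have (4.1). Hence, given any small $\delta'>0$, Proposition 3.3 applies with $\delta'$ for all sufficiently small $\eta$. Its constant $\Gamma$ is independent of $\eta$, by (4.4). Choosing $\delta'\le\delta e^{-\Gamma T}$ completes the proof. ∎

### 4.4. Construction of admissible expansions

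Write $h_L$ for the support function of a convex body $L$. Bodies whose support function is smooth on $\mathbb R^n\setminus\{0\}$ are dense in the Hausdorff metric [S, §3.4].

**Lemma 4.2.** *Let $K=\{u_0\ge c\}$, $0<c<1$, have outer unit normal $\mathbf n$. Let $L$ be a convex body with smooth support function and $K\subset\operatorname{int}L$. Suppose that*
$$(z-x)\cdot\mathbf n(x)<\varepsilon V(x)\qquad\text{for all }z\in L,\ x\in\partial K. \tag{4.6}$$
*Put $\alpha=\theta/(\theta+\varepsilon)$. Then $K(t)=(1-\alpha(t))K+\alpha(t)L$ is an admissible expansion of $K$.*

*Proof.* Each boundary point of a Minkowski sum is a sum of boundary points with a common outer normal. So $\partial K(t)$ is the image of the map
$$x\mapsto(1-\alpha)x+\alpha\nabla h_L(\mathbf n(x)),\qquad x\in\partial K,$$
which is $C^3$ in $(x,t)$.

If $x$ and $x'$ have the same image, pairing with $\mathbf n(x)$ shows that $\mathbf n(x')=\mathbf n(x)$, and then $x=x'$. The differential is $(1-\alpha)I+\alpha\nabla^2h_L\,d\mathbf n$. It is invertible on $\mathbf n^\perp$, because a product of two positive semidefinite maps has nonnegative eigenvalues. So the $\partial K(t)$ form a $C^3$ family of convex hypersurfaces enclosing $0$, and their radial function is $C^3$.

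The support function of $K(t)$ is $h_K+\alpha(h_L-h_K)$. It is concave in $\theta$, which gives the required convexity. The normal velocity is $\alpha'(h_L-h_K)>0$. Since $\alpha'(0)=1/\varepsilon$, it is less than $V$ at $t=0$, by (4.6). ∎

### 4.5. Passage to the limit

For $0<\varepsilon<1/3$, choose convex polytopes $\Pi_\varepsilon\subset\Omega_0$ that exhaust $\Omega_0$ as $\varepsilon\to0$.

Apply (c), with $\varepsilon/2$, to the vertices of $\Pi_\varepsilon$. This gives $c_0\in(0,\varepsilon)$ such that, for $K_0=\{u_0\ge c_0\}$,
$$(z-x)\cdot\mathbf n(x)\le\tfrac\varepsilon2V(x)\qquad\text{for }x\in\partial K_0,\ z\in\operatorname{conv}(\Pi_\varepsilon\cup K_0).$$
Since $\min_{\partial K_0}V>0$, this convex hull lies in the interior of a slightly larger body $L_0\subset\Omega_0$ that satisfies the hypotheses of Lemma 4.2.

Put $c_1=1-\varepsilon$ and $K_1=\{u_0\ge c_1\}$. Choose $L_1$ slightly larger than $K_1$, satisfying the hypotheses of Lemma 4.2 and contained in $\{u_0>1-2\varepsilon\}$. Then $L_1\subset\operatorname{int}K_0$, so the two expansions satisfy $r_1<r_0$.

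Apply Proposition 4.1 to obtain $w^\varepsilon$ on $\mathcal D^\varepsilon$. Take $\delta<\varepsilon$ so small that $\overline{\mathcal D^\varepsilon}\subset\Omega\times[0,T]$ and $u_0>1-2\varepsilon$ on the inner lateral boundary. Since the $\tilde r_i$ increase, the inequalities
$$u_0\le w^\varepsilon\le u+\varepsilon$$
hold on the parabolic boundary. By comparison, they hold in $\mathcal D^\varepsilon$.

We have $K_0(t)\supset\alpha(t)\Pi_\varepsilon$, and $\alpha(t)\to1$ for each $t>0$ as $\varepsilon\to0$. Also $L_1$ shrinks to $\overline\Omega_1$. So every compact subset of $\Omega\times(0,T)$ lies in $\mathcal D^\varepsilon$ for small $\varepsilon$.

A subsequence of $w^\varepsilon$ therefore converges, locally with all derivatives, to a caloric function $w$ with $u_0\le w\le u$. The continuous functions $u_0$ and $u$ agree on the parabolic boundary of $\Omega\times(0,T)$, so $w=u$.

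Since $u_t>0$, tangent vectors for $u$ are limits of tangent vectors for $w^\varepsilon$. Hence $Q_u\le0$ on them. As $T<T_\kappa$ was arbitrary, Lemma 2.2 completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

We first show that a single degenerate direction forces an infinitesimal symmetry. This is a local statement.

**Proposition 5.1.** *Let $w$ be caloric near $P_0=(x_0,t_0)$, with $w_t>0$, $\nabla w\ne0$, and $Q_w\le0$ on tangent vectors. Suppose that $X_0=(\xi,\sigma)\ne0$ is tangent at $P_0$ and $Q_w(X_0)=0$. Then*
$$\sigma w_t+\big(\xi+k(t_0)\sigma(x-x_0)\big)\cdot\nabla w=0\qquad\text{at }t=t_0,\text{ for }x\text{ near }x_0. \tag{5.1}$$

*Proof.* Since $w_t>0$, we have $\xi\ne0$, and we may take $|\xi|=1$. Lemma 3.2 with $m=0$ gives $\omega=0$ and $a=k(t_0)\sigma$. Since $k(t_0+s)=k(t_0)/(1+2k(t_0)s)$, it follows that $kS\equiv a$. By (3.1) and (3.2), the function
$$h=Q_w(Z)+2af$$
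is caloric. It vanishes at $P_0$.

The left side of (5.1) is $f(\cdot,t_0)$. By analyticity in $x$, it suffices to show that $f$ vanishes to infinite order at $P_0$.

Suppose not. Give $y$ degree $1$ and $s$ degree $2$, and put $\rho=|y|+|s|^{1/2}$. The homogeneous Taylor terms of a caloric function are caloric. Let $p\ne0$ be the lowest such term of $f$, and let $j$ be its degree. By (3.1), $j\ge2$.

Let $\zeta\in\mathbb R^n$ be any vector with $\zeta\cdot\nabla w(P_0)=1$, and put $N=(\zeta,0)/\partial_\zeta w$. Since $B=aI$, we have $Q_w(Z,N)=\partial_\zeta f/\partial_\zeta w-a$. The field $Z-fN$ is tangent, so
$$0\ge Q_w(Z-fN)=h-2f\,\frac{\partial_\zeta f}{\partial_\zeta w}+f^2Q_w(N).$$
Consequently
$$h\le2p\,\partial_\zeta p+O(\rho^{2j}). \tag{5.2}$$

Suppose that $h$ had a lowest nonzero Taylor term of degree less than $2j-1$. By (5.2) and scaling, this term would be a nonpositive caloric polynomial vanishing at the origin. The strong maximum principle excludes that.

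So the term $h_{2j-1}$ of degree $2j-1$ satisfies $h_{2j-1}\le2p\,\partial_\zeta p$. Both sides are homogeneous of odd degree, so both are odd in $y$. Hence
$$h_{2j-1}=2p\,\partial_\zeta p .$$
The left side does not depend on $\zeta$. So all derivatives of $p$ in spatial directions orthogonal to $\nu$ vanish, and $p$ depends only on $(y\cdot\nu,s)$. The same identity shows that $p\,p_\nu$ is caloric. Thus
$$0=\Box(p\,p_\nu)=2p_\nu p_{\nu\nu}.$$
It follows that $p_s=p_{\nu\nu}=0$, which contradicts $j\ge2$. ∎

*Proof of Theorem 2.* We have $u_t>0$, and $\nabla u\ne0$ by Lemma 2.1. Suppose that $Q_u(X_0)=0$ for a nonzero tangent vector at $(x_0,t_0)$. By Proposition 5.1 and analyticity,
$$\sigma u_t+W\cdot\nabla u=0\ \text{ in }\Omega\times\{t_0\},\qquad W(x)=\xi+a(x-x_0),\quad\xi\neq0 .$$

If $a=0$, let $x_1$ maximize $\xi\cdot x$ on $\overline\Omega_1$. If $a\ne0$, write $W=a(x-z)$, and let $x_1$ be a point of $\overline\Omega_1$ farthest from $z$. In both cases $\Omega_1$ has an outer unit normal $e$ at $x_1$ such that $W(x_1+re)$ is a nonzero multiple of $e$ for all $r\ge0$.

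Since $u_t$ tends to $0$ at $\partial\Omega$, we get $\partial_eu(x_1+re,t_0)\to0$ as $r\downarrow0$. So $1-u(x_1+re,t_0)=o(r)$.

On the other hand, $u(\cdot,t_0)$ is subharmonic and less than $1$ in a small ball $B_r(x_1+re)\subset\Omega$, and it equals $1$ at $x_1$. This contradicts Hopf's lemma. The main assertion follows, and (i) is the case $\kappa=0$.

For (ii), take $\kappa=\infty$. Borell's solution is $\infty$-quasiconcave in smooth rings [IS2], [CW2, Theorem 4.1]. For a general ring and $\lambda>1$ close to $1$, choose smooth convex sets with $\lambda^{-1}\Omega_i\subset\Omega_i^\lambda\subset\lambda\Omega_i$. Extend all solutions by zero. By comparison, Borell's solution $u^\lambda$ of the smooth ring satisfies
$$u(\lambda x,\lambda^2t)\le u^\lambda(x,t)\le u(x/\lambda,t/\lambda^2).$$
Letting $\lambda\downarrow1$ shows that $u$ is $\infty$-quasiconcave. ∎

## 6. Proof of Theorem 3

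Here $u$ is smooth on $\overline\Omega\times(0,\infty)$. For $0\le\kappa<\infty$, Theorem 2 gives, on nonzero tangent vectors,
$$Q^\kappa_u(X)=Q^\infty_u(X)-\Big(\frac1{2t}-k\Big)u_t\sigma^2\le Q^\infty_u(X)<0. \tag{6.1}$$
We also need the bounds
$$u\le d\,|\nabla u|,\qquad u^2\le\pi t\,|\nabla u|^2,\qquad2tu_t\le-x\cdot\nabla u\le d\,|\nabla u|. \tag{6.2}$$
The first is Lemma 2.1. The second follows from the same proof with the caloric barrier $c\operatorname{erfc}\big((x-x_0)\cdot e/(2\sqrt t)\big)$, using $u_t\ge0$ and the zero initial value. The third, which goes back to [B1], holds because the superlevel sets are convex in $(x,\sqrt t)$ and have $(0,0)$ in their closure.

**Lemma 6.1.** *Let $0\le\kappa<\infty$, and let $P_j\in\Omega\times(0,\infty)$ converge to $P\in\partial\Omega_1\times(0,\infty)$. Let $X_j=(\xi_j,\sigma_j)$ be tangent at $P_j$, with $|\xi_j|=1$. Then*
$$\limsup Q^\kappa_u(X_j)\le-|\nabla u(P)|/R.$$

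*Proof.* Let $\rho_j$ be the distance from $P_j$ to the inner lateral boundary. By the parabolic Hopf lemma, $u_t(P_j)$ is comparable to $\rho_j$. Along a subsequence with $u_t\sigma_j^2\to\infty$, (6.1) gives $Q^\kappa_u(X_j)\to-\infty$. So we may assume $\sigma_j=O(\rho_j^{-1/2})$.

Write $X_j=(\xi_j^\top,0)+\sigma_jY_j$, where $\xi_j^\top\perp\nabla u$ and $Y_j=(-u_t\nabla u/|\nabla u|^2,\,1)$. Then $|\xi_j^\top|\to1$. The vector $Y_j$ is tangent, so $Q^\kappa_u(Y_j)\le0$. On the boundary $\nabla u_t$ is parallel to $\nabla u$. Therefore
$$Q_u^\kappa\big((\xi_j^\top,0),Y_j\big)=\xi_j^\top\cdot\nabla u_t+O(u_t)=O(\rho_j).$$
Hence $Q^\kappa_u(X_j)\le\nabla^2u(\xi_j^\top,\xi_j^\top)+o(1)$. Every limit point of the right side equals $-|\nabla u(P)|$ times a normal curvature of $\partial\Omega_1$. ∎

**The common argument.** Fix $T<\infty$, $0\le\kappa<\infty$ and $p>1$. Let $\varepsilon>0$ be smaller than the infimum of $|\nabla u|/R$ on the inner lateral boundary. Let $g\le1$ be continuous on $\overline\Omega\times[0,T]$, smooth in $\Omega\times(0,T]$, and negative at $t=0$ and on $\partial\Omega_0$. Put $\psi=\varepsilon g_+^p$.

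Consider the set of tangent vectors over $\Omega\times(0,T]$ with $|\xi|=1$ and $Q_u^\kappa(X)\ge-\psi$. By (6.1), $g>0$ at their base points. So these points stay away from $t=0$ and from $\partial\Omega_0$. By Lemma 6.1 they also stay away from $\partial\Omega_1$. The set is therefore compact.

If it is nonempty, apply Lemma 3.2 with $m=-\psi$ at an element with least time coordinate. There $g>0$, $Q_u^\kappa(X)=-\psi$, and
$$2n\psi\,(a^2+\omega^2)+4\,\xi\cdot B\nabla\psi+\Box\psi\le0. \tag{6.3}$$
For each of two choices of $g$ we show that this is impossible. It follows that $Q_u^\kappa(X)\le-\psi|\xi|^2$ on all tangent vectors.

**Proof of (1.2).** By Blaschke's rolling theorem [S, §3.2], each point of $\partial\Omega_1$ lies on the boundary of a ball $B_R(z)\supset\Omega_1$. Comparison with $(R/|x-z|)^{n-2}$ gives $|\nabla u|\ge(n-2)/R$ on $\partial\Omega_1$. So any $\varepsilon<(n-2)/R^2$ is allowed.

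Extend $u$ by zero to $t\le0$. For $\delta>0$ take
$$p=\frac n{n-2},\qquad g(x,t)=\frac1\delta\int_{t-\delta}^tu(x,\tau)\,d\tau-\delta(1+t).$$
Then $\Box g=\delta$. Where $g>0$, it follows that
$$\Box\psi>\frac{p-1}{p}\,\frac{|\nabla\psi|^2}{\psi}=\frac2n\,\frac{|\nabla\psi|^2}\psi .$$
Since $|\xi\cdot B\nabla\psi|\le(a^2+\omega^2)^{1/2}|\nabla\psi|$, the first two terms of (6.3) have sum at least $-2|\nabla\psi|^2/(n\psi)$. So (6.3) is impossible. Now let $\delta\to0$, $\varepsilon\to(n-2)/R^2$ and $\kappa\to\infty$.

For optimality, take concentric balls $\Omega_1=B_R$ and $\Omega_0=B_{R'}$. Let $t\to\infty$ and then $R'\to\infty$. The solution converges locally smoothly to $(R/|x|)^{n-2}$. For this function (1.2) is an equality when $\sigma=0$.

**Proof of (1.1).** Let $\varepsilon<1/(d\max(6d,R))$, which is allowed by (6.2). For small $\gamma,\delta>0$ take
$$\kappa=0,\qquad p=2,\qquad g=\phi u-\delta,\qquad\phi=(t/T)^\gamma .$$
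At the point where (6.3) holds, $0<g\le\phi u\le1$. Put $\Lambda=\varepsilon\phi^2|\nabla u|^2>0$. By (6.2),
$$\Box\psi=2\Lambda-2\varepsilon\gamma g\phi u/t\ge2(1-\pi\gamma)\Lambda .$$
Since $D^2u(X,X)=-\psi$ and $Q^\infty_u(X)\le0$, we have $u_t\sigma^2\le2t\psi$. By (6.2) again,
$$(\xi\cdot\nabla u)^2=u_t^2\sigma^2\le2tu_t\psi\le\varepsilon d^2|\nabla u|^2 .$$
Now use $\nabla\psi=2\varepsilon g\phi\nabla u$ and (3.4):
$$\begin{aligned}
2n\psi a^2+4\,\xi\cdot B\nabla\psi&=2n\varepsilon g^2a^2+8\varepsilon g\phi\,a\,\xi\cdot\nabla u-8\varepsilon^2g^3\phi\,|\xi^\top|^2\\
&\ge-4\varepsilon\phi^2(\xi\cdot\nabla u)^2-8\varepsilon^2\phi^2u^2\ \ge\ -12\varepsilon d^2\Lambda .
\end{aligned}$$
So (6.3) gives $1-\pi\gamma\le6\varepsilon d^2$, which is false for small $\gamma$. Let $\delta,\gamma\to0$, and let $\varepsilon$ tend to its upper bound. ∎

## 7. Examples

**Radial data.** Let $\Omega=\{R_1<|x|<R_0\}$, and let $u_0=u_0(r)$ satisfy (a). Put $V=\Delta u_0/|u_0'|$. For $\kappa=0$, the left side of (b) is largest at $\xi=V\hat x$. Using $u_0''/u_0'=-V-(n-1)/r$, one finds that its value there is
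$$|u_0'|\,\frac{d}{dr}\Big(V'-\frac{V^2}2-\frac{(n-1)V}r\Big).$$
So (b) says exactly that the expression in parentheses is nonincreasing.

For example, let
$$u_0=\Big(\frac{(\rho-|x|)_+}{\rho-R_1}\Big)^q\ \text{ in }\Omega,\qquad R_1<\rho\le R_0,\quad q\ge3,\quad(q-1)R_1\ge(n-1)(\rho-R_1).$$
Then $V=\frac{q-1}{\rho-r}-\frac{n-1}r>0$ in $\Omega^+$. The derivative above equals
$$-\frac{(q-1)(q-3)}{(\rho-r)^3}-\frac{n^2-1}{r^3}<0 .$$
Condition (c) holds because $V\to\infty$ as $u_0\to0$. By Theorems 1 and 2, the solution has strongly convex space-time level sets for all $t>0$.

**Condition (c) cannot be dropped.** Take the harmonic potential of a ring with the same inner body and a strictly smaller outer body, and extend it by zero. It is quasiconcave by [L], and $v=0$ in $\Omega^+$. So it satisfies (a) and (b). By §4.2 it violates (c).

**The counterexample of Chau and Weinkove.** The radial datum in [CW1, Theorem 1.2] has a point near which $\Delta u_0$ is a positive constant and $u_0''>0$. Condition (b) with $\kappa=0$ fails there, in agreement with Theorem 1.
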